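\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bfseries Definition}
\newtheorem{remark}[theorem]{\bfseries Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\numberwithin{equation}{section}

\title{A short proof of the linear independence of $1$, $\zeta(3)$, and $\zeta(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai recently proved that $1$, $\zeta(3)$, and $\zeta(4)$ are linearly independent over $\bbQ$.
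We give a short proof, based on a matrix of Beukers' integrals bordered by a Cauchy matrix.
The denominator and the nonvanishing of its determinant can both be read off from the entries.
The deepest result used is the prime number theorem.
\end{abstract}

\section{Introduction}

Let $\zeta(s)=\sum_{m\ge1}m^{-s}$.
Euler's evaluation of $\zeta(2k)$ reduces arithmetic questions on even zeta values to questions on $\pi$.
For odd zeta values, the first irrationality result is the following.

\begin{theorem}[Ap\'ery \cite{Apery}, 1979]\label{thm_Ap}
We have $\zeta(3)\notin\bbQ$.
\end{theorem}

Beukers \cite{Beukers} soon found a proof by multiple integrals.
Later, Ball and Rivoal \cite{BR} showed that the odd zeta values span an infinite-dimensional space over $\bbQ$.
Irrationality criteria based on determinants were developed by Zudilin \cite{Zudilin} and Brown \cite{Brown}, and in 2026 Fauzan \cite{Fauzan} used Hankel determinants to prove that $\zeta(5)\notin\bbQ$.
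His method led to the theorem that we reprove here.

\begin{theorem}[Lai \cite{Lai}, 2026$^+$]\label{thm_main}
If $a,b,c\in\bbQ$ satisfy $a\zeta(3)+b\zeta(4)=c$, then $a=b=c=0$.
\end{theorem}

We know of two earlier proofs aimed at this statement.
\begin{itemize}
\item Lai \cite{Lai} uses a Hankel determinant.
To bound its denominator, he estimates the minors of one matrix for each residue class modulo $p$, bounds the resulting discrete minimum, and sums over thirteen ranges of primes.
Nonvanishing is proved in a Hermite interpolation basis.
The real estimate uses Heine's identity and the evaluation of a multiple integral.
\item Leibtag, Barkan, Kalisch, Weinbaum, Shalyt, and Kaminer \cite{LBKWSK} independently construct Ap\'ery-type approximations from conservative matrix fields, with exact verifications in supplementary material.
They also obtain an irrationality measure, which we do not.
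\end{itemize}
Much stronger statements on algebraic independence are announced in the preprint \cite{Joint}.
We have not checked them and do not use them.

Our simplification comes from the choice of the matrix.
Its entries are short sums of reciprocals of integers, so that denominators are cleared by multiplying rows and columns by least common multiples.
A border of Cauchy type supplies the zeros that make the determinant small.
No $p$-adic estimates for minors, no minimization, and no multiple integrals are needed, and there are only two ranges of primes.
The only numerical inputs are $\log2$, $\log3$, $\log5$, and $\log7$ to three decimal places.
We use neither Theorem \ref{thm_Ap} nor any result of \cite{Lai}.

Several ideas are borrowed.
From \cite{Lai} we take the overall plan, the operator $\cL$ below, the reduction to $2\times2$ blocks modulo an auxiliary prime, and the use of Meixner--Pollaczek polynomials.
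Filling a matrix with integrals that have small denominators, whether or not the integrals are small, and then scaling its rows and columns, is a strategy proposed by Brown \cite{Brown}.
The rational function and the contour integral in Section \ref{sec_5} are of a classical type; see Nesterenko \cite{Nesterenko}.

The proof runs as follows.
In Section \ref{sec_2}, a nontrivial relation gives rational determinants $\Delta_M$ of size $M$.
Write $n=\lfloor M/7\rfloor$.
Section \ref{sec_3} shows that $\Delta_M\neq0$ when $M$ is twice a large prime.
Section \ref{sec_4} shows that the denominator of $\Delta_M$ is at most $e^{(114+o(1))n^2}$.
Section \ref{sec_5} shows that
\[
|\Delta_M|\le e^{-114.09\,n^2}
\]
for all large $M$.
These three statements are incompatible.

\medskip
\noindent\textbf{Declaration of generative AI use}: The proof and the text were produced by Claude (Anthropic).

\section{Rational functions and bordered determinants}\label{sec_2}

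Suppose that Theorem \ref{thm_main} is false, and fix a relation
\begin{equation}\label{rel}
a\zeta(3)+b\zeta(4)=c,\qquad a,b,c\in\bbZ,\quad (a,b)\neq(0,0).
\end{equation}
Implied constants may depend on $a$ and $b$.
We write $\bi=\sqrt{-1}$, $(t)_N=t(t+1)\cdots(t+N-1)$, and $d_k=\operatorname{lcm}(1,\ldots,k)$, with $d_0=1$.
For an integer $M\ge7$, put
\[
n=\lfloor M/7\rfloor,\qquad N=M-n=6n+O(1),\qquad h=N-n=5n+O(1).
\]

\begin{definition}
For a rational function $F$ that vanishes at infinity and has no poles in $\operatorname{Re}t>0$, let
\[
\cL(F)=\sum_{m=1}^{\infty}\bigl(bF''(m)-3aF'(m)\bigr).
\]
On the complex span of the functions $e_i(t)=1/(t+i)$, $0\le i<N$, consider the symmetric bilinear form
\begin{equation}\label{def_B}
\cB(f,g)=\cL(fg)-2b\sum_{m=1}^{n}f'(m)g'(m).
\end{equation}
Our determinant is
\[
\Delta_M=\det\begin{pmatrix}A&X\\X^{\top}&0\end{pmatrix},\qquad
A=\bigl(\cB(e_i,e_j)\bigr)_{0\le i,j<N},\qquad
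X=\Bigl(\frac1{m+i}\Bigr)_{\substack{0\le i<N\\1\le m\le n}}.
\]
\end{definition}

Let $u,v\neq0$.
Multiplying the first $N$ rows by $u$, the last $n$ rows by $v$, and the last $n$ columns by $v/u$, we see that
\begin{equation}\label{homog}
\det\begin{pmatrix}uA&vX\\vX^{\top}&0\end{pmatrix}=u^{h}v^{2n}\Delta_M.
\end{equation}

\begin{lemma}\label{lem_entries}
We have
\begin{align}
A_{i,j}&=\cL(e_ie_j)-\sum_{m=1}^{n}\frac{2b}{(m+i)^2(m+j)^2},\label{ent_A}\\
\cL(e_i^2)&=6c-6\sum_{k=1}^{i}\Bigl(\frac a{k^3}+\frac b{k^4}\Bigr),\label{ent_diag}\\
\cL(e_ie_j)&=\frac1{j-i}\sum_{k=i+1}^{j}\Bigl(\frac{3a}{k^2}+\frac{2b}{k^3}\Bigr)\qquad(i<j).\label{ent_off}
\end{align}
In particular, $d_j^4\,\cL(e_ie_j)\in\bbZ$ for $i\le j$, and $\Delta_M\in\bbQ$.
\end{lemma}

\begin{proof}
Equation \eqref{ent_A} restates \eqref{def_B}.
By the definition of $\cL$,
\[
\cL(e_i^2)=6\sum_{k>i}\Bigl(\frac a{k^3}+\frac b{k^4}\Bigr),\qquad
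\cL(e_i)=\sum_{k>i}\Bigl(\frac{3a}{k^2}+\frac{2b}{k^3}\Bigr).
\]
Now \eqref{ent_diag} follows from \eqref{rel}, and \eqref{ent_off} follows from $e_ie_j=(e_i-e_j)/(j-i)$.
\end{proof}

This is essentially Beukers' computation \cite{Beukers}, since $\cL(e_ie_j)$ is the integral of
$x^iy^j\bigl(b\log^2(xy)-3a\log(xy)\bigr)/(1-xy)$ over the unit square.
We shall not need this representation.

\section{Nonvanishing of the determinants}\label{sec_3}

\begin{proposition}\label{prop_nonzero}
For every sufficiently large prime $q$, we have $\Delta_{2q}\neq0$.
\end{proposition}

\begin{proof}
Let $M=2q$, so that $N=2q-n$ and $n<q$.
Suppose first that $b\neq0$, and consider the matrix in \eqref{homog} with $u=q^4$ and $v=q$.
The positive integers $k$, $j-i$, and $m+i$ in Lemma \ref{lem_entries} are less than $2q$, so each is either equal to $q$ or prime to $q$.
Hence the matrix is $q$-integral.
By \eqref{ent_A}--\eqref{ent_off}, for $i\le j$ we have, modulo $q$,
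\[
q^4A_{i,j}\equiv
\begin{cases}
2b&\text{if } j=i+q,\\
-6b&\text{if } j=i\ge q,\\
-2b&\text{if } q-n\le j=i<q,\\
0&\text{otherwise},
\end{cases}
\qquad
qX_{i,m}\equiv
\begin{cases}
1&\text{if } i+m=q,\\
0&\text{otherwise}.
\end{cases}
\]
Pair each index $i<q-n$ with the index $i+q$, and each index $q-n\le i<q$ with the border index $m=q-i$.
This uses every index exactly once.
Modulo $q$, the matrix is then block diagonal, with blocks
\[
\begin{pmatrix}0&2b\\2b&-6b\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-2b&1\\1&0\end{pmatrix}.
\]
Both are invertible when $q\nmid2b$.

If $b=0$, take $u=q^3$ instead.
The same pairing gives the blocks
$\left(\begin{smallmatrix}0&3a\\3a&-6a\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
which are invertible when $q\nmid3a$.
\end{proof}

\section{Denominators and summation over primes}\label{sec_4}

There are two evident ways to make the matrix integral.
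We use the first for small primes and the second for large primes.

\begin{lemma}\label{lem_den}
The denominator of $\Delta_M$ divides each of the integers
\[
D_1=d_M^{\,4h+2n},\qquad D_2=\prod_{i=0}^{N-1}(d_i\,d_{i+n})^4.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem_entries}, the matrix in \eqref{homog} is integral for $u=d_M^4$ and $v=d_M$.
This gives $D_1$.

For $D_2$, multiply both the row and the column of index $i$ by $w_i=(d_i\,d_{i+n})^2$, for each $0\le i<N$.
The integer $w_i$ is divisible by $d_i^4$, and also by $(m+i)^2$ for $1\le m\le n$.
So the new matrix is integral, again by Lemma \ref{lem_entries}.
\end{proof}

\begin{proposition}\label{prop_den}
As $M\to\infty$, the denominator of $\Delta_M$ is at most $e^{(114+o(1))n^2}$.
\end{proposition}

\begin{proof}
Let $v_p$ be the $p$-adic valuation.
Since $v_p(d_M)\log p\le\log M$, the prime number theorem gives
\[
\sum_{p\le4n}v_p(D_1)\log p\le\bigl(22n+O(1)\bigr)\sum_{p\le4n}\log M=(88+o(1))n^2.
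\]
If $p>4n$, then $p^2>M$.
So the prime number theorem also gives, uniformly for $0\le k\le M$,
\[
\sum_{p>4n}v_p(d_k)\log p=\sum_{4n<p\le k}\log p=\max(k-4n,0)+o(n).
\]
Summing over $0\le k<N$ and over $n\le k<M$, we get
\[
\sum_{p>4n}v_p(D_2)\log p=4\Bigl(\frac{(2n)^2}2+\frac{(3n)^2}2\Bigr)+o(n^2)=(26+o(1))n^2.
\]
As $88+26=114$, the claim follows from Lemma \ref{lem_den}.
\end{proof}

\section{Real estimates for the determinants}\label{sec_5}

Put
\[
R(t)=\frac{(t-1)(t-2)\cdots(t-n)}{(t)_N},\qquad S(k)=\prod_{j=0}^{k-1}j!,\qquad t_y=n+\frac12+\bi y\quad(y\in\bbR).
\]
The effect of the border is to restrict $\cB$ to the functions that vanish at $1,\ldots,n$.
The first lemma makes this standard piece of linear algebra explicit.

\begin{lemma}\label{lem_border}
For $0\le k<h$, let $T_k$ be any monic polynomial of degree $k$.
Then
\[
|\Delta_M|=\frac{S(N)^4S(n)^4}{S(M)^2}\,|\det H|,\qquad\text{where } H=\bigl(\cB(RT_j,RT_k)\bigr)_{0\le j,k<h}.
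\]
\end{lemma}

\begin{proof}
Let $f_k=(t-1)\cdots(t-k)/(t)_N$ for $0\le k<n$, and $f_{n+k}=RT_k$ for $0\le k<h$.
For every $k<N$ we have $f_k=Q_k/(t)_N$ with $Q_k$ monic of degree $k$.
By partial fractions,
\[
f_k=\sum_{i=0}^{N-1}U_{k,i}\,e_i,\qquad U_{k,i}=\frac{(-1)^iQ_k(-i)}{i!\,(N-1-i)!}.
\]
Vandermonde's formula gives $|\det(Q_k(-i))|=S(N)$, so $|\det U|=1/S(N)$.
The entries of $UAU^\top$ are $\cB(f_j,f_k)$.
The entries of $UX$ are $f_k(m)$, and they vanish for $m\le k$.
Therefore
\[
\frac{\Delta_M}{S(N)^2}
=\det\begin{pmatrix}UAU^\top&UX\\(UX)^\top&0\end{pmatrix}
=\det\begin{pmatrix}{*}&{*}&Y\\{*}&H&0\\Y^\top&0&0\end{pmatrix}
=\pm(\det Y)^2\det H,
\]
where $Y$ is triangular of size $n$.
Its diagonal entries are $f_k(k+1)=k!^2/(N+k)!$ for $0\le k<n$, so $\det Y=S(n)^2S(N)/S(M)$.
\end{proof}

We now choose the $T_k$ so that it suffices to bound $H$ entry by entry.

\begin{lemma}\label{lem_H}
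Let $I=\int_{\bbR}|R(t_y)|^2\,\rd y$.
There is a constant $\kappa=\kappa(a,b)>0$ such that, for a suitable choice of the $T_k$,
\[
|\det H|\le h!\,S(h)^2\,4^{-h(h-1)}(\kappa I)^h.
\]
\end{lemma}

\begin{proof}
Define polynomials $P_k$, of Meixner--Pollaczek type, by
\[
\sum_{k\ge0}P_k(y)z^k=\exp(4y\arctan z),\qquad|z|<1.
\]
The leading term of $P_k$ is $(4y)^k/k!$.
For $|z|<1$, the number $(1+\bi z)/(1-\bi z)$ has positive real part, so
\[
|\operatorname{Re}\arctan z|=\frac12\Bigl|\arg\frac{1+\bi z}{1-\bi z}\Bigr|<\frac\pi4.
\]
Cauchy's inequality gives $|P_k(y)|\le e^{\pi|y|}$ for real $y$.
Hence the monic polynomials defined by $T_k(t_y)=\bi^k\,k!\,4^{-k}P_k(y)$ satisfy
\begin{equation}\label{bound_T}
|T_k(t_y)|\le k!\,4^{-k}e^{\pi|y|}.
\end{equation}

Let $f=RT_j$, $g=RT_k$, and $F=fg$.
For $1\le m\le n$ we have $F'(m)=0$ and $F''(m)=2f'(m)g'(m)$.
Thus the sum subtracted in \eqref{def_B} cancels the first $n$ terms of $\cL(F)$, and
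\[
H_{j,k}=\sum_{m>n}\bigl(bF''(m)-3aF'(m)\bigr).
\]
The function $F(t)(\pi/\sin\pi t)^2$ has residue $F'(m)$ at each positive integer $m$.
Integrate it around the rectangle with vertices $n+\frac12\pm\bi L$ and $L+\frac12\pm\bi L$, and let $L\to\infty$ through integers.
Since $F(t)=O(|t|^{-2})$, only the left side contributes, and we obtain
\[
\sum_{m>n}F'(m)=-\int_{\bbR}F(t_y)\,\omega(y)\,\rd y,\qquad\omega(y)=\frac{\pi}{2\cosh^2\pi y}.
\]
Applying this to $F'$ as well, and integrating by parts, we find
\[
H_{j,k}=\int_{\bbR}F(t_y)\bigl(3a\,\omega(y)-\bi b\,\omega'(y)\bigr)\,\rd y.
\]
The expression in parentheses has modulus at most $\kappa e^{-2\pi|y|}$ for some $\kappa=\kappa(a,b)$.
By \eqref{bound_T}, we have $|H_{j,k}|\le j!\,k!\,4^{-j-k}\kappa I$.
Expanding $\det H$ into its $h!$ terms proves the lemma.
\end{proof}

\begin{lemma}\label{lem_I}
As $M\to\infty$,
\[
\log I\le\Bigl(-10\log n+10+2\log\frac{12}5-7\log\frac{252}5\Bigr)n+O(\log n).
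\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{R_prod}
|R(t_y)|=\prod_{j=0}^{n-1}\bigl|j+\tfrac12+\bi y\bigr|\Bigm/\prod_{j=n}^{M-1}\bigl|j+\tfrac12+\bi y\bigr|.
\end{equation}
This is even in $y$, so let $y=nu$ with $u>0$.
The function $\ell(x)=\log|x+\bi y|$ increases for $x>0$ and is positive for $x\ge1$.
Since $M\ge7n$, the logarithm of the denominator in \eqref{R_prod} is at least $\int_n^{7n}\ell(x)\,\rd x$.
Since $\ell(x+n)-\ell(x)\le\log(1+n/x)$, the logarithm of the numerator is at most
\[
\int_{1/2}^{n+1/2}\ell(x)\,\rd x\le\int_0^n\ell(x)\,\rd x+\int_0^{1/2}\log\Bigl(1+\frac nx\Bigr)\rd x.
\]
Therefore, uniformly in $u>0$,
\begin{equation}\label{R_G}
\log|R(t_{nu})|\le-5n\log n+nG(u)+O(\log n),
\end{equation}
where
\[
G(u)=2\int_0^1\log|x+\bi u|\,\rd x-\int_0^7\log|x+\bi u|\,\rd x.
\]
From $\int_0^s\log|x+\bi u|\,\rd x=\frac s2\log(s^2+u^2)-s+u\arctan\frac su$, we get
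\begin{align*}
G'(u)&=2\arctan\frac1u-\arctan\frac7u,\\
G(u)&=5+\log(1+u^2)-\frac72\log(49+u^2)+uG'(u).
\end{align*}
The number $G'(u)$ lies in $(-\pi,\pi)$ and is the argument of
\[
(u+\bi)^2(u-7\bi)=u(u^2+13)+(7-5u^2)\,\bi,
\]
so it has the sign of $7-5u^2$.
Hence $G$ is largest at $u^2=7/5$, where it equals $5+\log\frac{12}5-\frac72\log\frac{252}5$.
By \eqref{R_G}, the part of $I$ with $|y|\le n^2$ satisfies the stated bound.

Finally, each factor in the numerator of \eqref{R_prod} is smaller than each factor in the denominator, so $|R(t_y)|\le|y|^{-h}$.
Since $h\ge5n$, the part of $I$ with $|y|>n^2$ is $O(n^{2-20n})$, which is negligible.
\end{proof}

\begin{proposition}\label{prop_real}
For all sufficiently large $M$, we have $|\Delta_M|\le e^{-114.09\,n^2}$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem_border} and \ref{lem_H} give
\[
|\Delta_M|\le h!\,\kappa^h\cdot\frac{S(N)^4S(n)^4S(h)^2}{S(M)^2\,4^{h(h-1)}}\cdot I^h.
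\]
By Stirling's formula, $\log S(k)=\frac{k^2}2\bigl(\log k-\frac32\bigr)+O(k\log k)$.
So the logarithm of the fraction is
\[
\Bigl(50\log n-75+72\log6-49\log7+25\log\frac54\Bigr)n^2+O(n\log n).
\]
By Lemma \ref{lem_I},
\[
h\log I\le\Bigl(-50\log n+50+10\log\frac{12}5-35\log\frac{252}5\Bigr)n^2+O(n\log n).
\]
Also $\log(h!\,\kappa^h)=O(n\log n)$.
Adding these, we obtain $|\Delta_M|\le e^{-Cn^2+O(n\log n)}$ with
\[
C=25+28\log2+84\log7-12\log3-50\log5.
\]
The inequalities $\log2>0.693$, $\log7>1.945$, $\log3<1.099$, and $\log5<1.610$ show that $C>114.096$.
\end{proof}

Take $M=2q$ with $q$ a large prime.
By Propositions \ref{prop_nonzero} and \ref{prop_den}, $\Delta_M$ is a nonzero rational number with $|\Delta_M|\ge e^{-(114+o(1))n^2}$.
This contradicts Proposition \ref{prop_real}.
Hence no relation \eqref{rel} exists, and Theorem \ref{thm_main} follows.

\begin{remark}
Neither integer in Lemma \ref{lem_den} would suffice alone, since $\log D_1\sim154n^2$ and $\log D_2\sim168n^2$.
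Passing to their greatest common divisor replaces the finer $p$-adic analysis of \cite{Lai}.
The parameters were chosen to give round numbers.
In fact $C=114.209\ldots$, and splitting the primes at $15n/4$ instead of $4n$ lowers $114$ to $113.75$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Apery}
R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{BR}
K. Ball and T. Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. \textbf{146} (2001), 193--207.

\bibitem{Beukers}
F. Beukers, \emph{A note on the irrationality of $\zeta(2)$ and $\zeta(3)$}, Bull. London Math. Soc. \textbf{11} (1979), 268--272.

\bibitem{Brown}
F. Brown, \emph{Mellin transforms, transfinite diameter and rational approximations of integrals}, arXiv:2604.20741.

\bibitem{Fauzan}
Fauzan, preprint on the irrationality of $\zeta(5)$, 2026; cited after \cite{Lai}.

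\bibitem{Lai}
L. Lai, \emph{The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$}, arXiv:2610.06838.

\bibitem{LBKWSK}
E. Leibtag, H. Barkan, R. Kalisch, S. Weinbaum, M. Shalyt, and I. Kaminer, \emph{New directions in irrationality}, arXiv:2610.27799.

\bibitem{Nesterenko}
Yu. V. Nesterenko, \emph{A few remarks on $\zeta(3)$}, Mat. Zametki \textbf{59} (1996), 865--880.

\bibitem{Zudilin}
W. Zudilin, \emph{A determinantal approach to irrationality}, Constr. Approx. \textbf{45} (2017), 301--310.

\bibitem{Joint}
\emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, preprint, arXiv:2612.21001.

\end{thebibliography}

\end{document}
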